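\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rank}{rank}
\newcommand{\ii}{\mathrm{i}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Tight complex spherical $2$-codes as regular simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A complex spherical $2$-code is a finite set of unit vectors in $\mathbb{C}^d$ whose pairwise inner products are a non-real number and its conjugate. Nozaki and Suda characterized the $2$-codes with $2d$ or $2d+1$ points by skew Hadamard matrices, doubly regular tournaments, and tournaments whose squared Seidel matrix has two equal diagonal blocks. We give a short self-contained proof of this theorem. A $2$-code is a regular simplex in $\mathbb{R}^{2d}$, and for $2d$ points this gives one matrix equation whose diagonal entries determine the block structure.
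\end{abstract}

\section{Introduction}

Write $\Omega(d)$ for the set of unit vectors in $\mathbb{C}^d$, and $\ii=\sqrt{-1}$. A finite set $X\subset\Omega(d)$ is a {\it complex spherical $2$-code} if
\[
\{x^*y\mid x,y\in X,\ x\ne y\}=\{\alpha,\overline{\alpha}\}
\]
for some $\alpha$ with ${\rm Im}(\alpha)>0$. Drawing an edge from $x$ to $y$ whenever $x^*y=\alpha$ turns $X$ into a tournament $G$. We then call $X$ a {\it representation} of $G$ with {\it angle} $\alpha$, and say that $G$ is {\it representable in $\Omega(d)$}. The least such $d$ is denoted by $\Rep(G)$. The basic problem is to find the largest tournaments representable in a given dimension.

For real spheres, the size of a set with few inner products was bounded by Delsarte, Goethals and Seidel \cite{DGS77}. Roy \cite{R10} found the least dimension in which a graph can be realized as a Euclidean $2$-distance set. The complex theory is due to Roy and Suda \cite{RS14}. They proved $|X|\le 2d+1$ for a $2$-code, and related the case of equality to non-symmetric association schemes.

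Let $G$ have $n\ge2$ vertices and adjacency matrix $A$. Its {\it Seidel matrix} is $S=\ii(A-A^T)$. We call $G$ {\it doubly regular} if all vertices have the same out-degree and all pairs of distinct vertices have the same number of common out-neighbors. A {\it skew Hadamard matrix} of order $n$ is a $(\pm1)$-matrix $H$ with $H+H^T=2I$ and $HH^T=nI$. As usual, $J$ and $j$ denote the all-ones matrix and vector. The main theorem of Nozaki and Suda \cite[Theorems 4.1, 4.7, 4.8]{NS16} consists of the following statements.
\begin{enumerate}
\item If $G$ is representable in $\Omega(d)$, then $n\le 2d+1$ for odd $d$, and $n\le 2d$ for even $d$. A code attaining this bound is called {\it tight}.
\item For $n=2d+1$, the tournament $G$ is representable in $\Omega(d)$ exactly when it is doubly regular.
\item For $n=2d$ with $d$ even, $G$ is representable in $\Omega(d)$ exactly when $I+A-A^T$ is a skew Hadamard matrix.
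\item For $n=2d$ with $d\ge3$ odd, $G$ is representable in $\Omega(d)$ exactly when it is a doubly regular tournament with one vertex deleted, or $S^2$ is permutationally similar to
\begin{equation}\label{eq:block}
\begin{pmatrix}kI+lJ&0\\0&kI+lJ\end{pmatrix}
\end{equation}
for some positive integers $k,l$.
\end{enumerate}
By the first statement, all these tournaments have $\Rep(G)=d$. (The sufficiency assertions in \cite{NS16} refer to representations of least dimension.)

The proof in \cite{NS16} takes the case $n=2d+1$ from \cite{RS14}. For $n=2d$, it first derives a formula for $\Rep(G)$ from an interlacing theorem for main eigenvalues. The formula leaves four possible spectra, which are treated one by one. This step uses algebraic integers, a spectral characterization of vertex-deleted doubly regular tournaments from \cite{NS12}, and the list of tournaments of order $4$. The later papers \cite{AHS16,KSY22} quote the theorem, and we know of no other proof.

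In Sections~\ref{sec:skew}--\ref{sec:tight} we prove all four statements without any of these tools. The real parts of the inner products in a $2$-code are all equal, so the code is a regular simplex in $\mathbb{R}^{2d}$. When $n=2d$, its vectors form a real basis. Multiplication by $\ii$ is an isometry, and in this basis that fact reads
\[
KR^{-1}K^T=R,\qquad\text{where } K=A-A^T,\quad R=tI+cJ.
\]
The diagonal of this equation forces the form \eqref{eq:block}, with $l$ allowed to be zero or negative. The three families with $2d$ points are then the cases $l=0$, $l<0$ and $l>0$. Section~\ref{sec:dim} adds a direct proof of the formula for $\Rep(G)$. It is not needed for the main theorem.

The closest earlier argument is in the sequel \cite[Sections 3, 4]{NS18} by Nozaki and Suda. There a Gram matrix is split into real and imaginary parts to obtain $n\le 2d+1$, and our Lemma~\ref{lem:gram} is essentially a special case of their results. The passage from $\mathbb{C}^d$ to $\mathbb{R}^{2d}$ already appears in \cite{RS14}. Lemma~\ref{lem:half} is a form of the standard compatibility condition between an inner product and a symplectic form \cite{MS}. Lemma~\ref{lem:count} is classical, and the bordering in Lemma~\ref{lem:sign} is in the spirit of Reid and Brown \cite{RB72}. Our contribution is to apply the equality case of Lemma~\ref{lem:half} to $2$-codes and to solve the resulting equation.

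\section{Results on skew-symmetric matrices}\label{sec:skew}

The proof rests on one rank inequality and one count.

\begin{lemma}\label{lem:half}
Let $R$ and $K$ be real matrices of size $m$, with $R$ symmetric positive definite and $K$ skew-symmetric. Then $\rank(R+\ii K)\ge m/2$. Equality holds if and only if $KR^{-1}K^T=R$, and in that case $R+\ii K$ is positive semidefinite.
\end{lemma}
\begin{proof}
The matrix $C=R^{-1/2}KR^{-1/2}$ is real and skew-symmetric, and $R+\ii K$ is congruent to $I+\ii C$. Complex conjugation exchanges the eigenspaces of the Hermitian matrix $\ii C$ for $-1$ and $1$. Hence $-1$ has multiplicity at most $m/2$, with equality exactly when every eigenvalue is $\pm1$. This means $CC^T=I$, that is, $KR^{-1}K^T=R$. The eigenvalues of $I+\ii C$ are then $0$ and $2$.
\end{proof}

From now on, $G$ is a tournament with $n\ge2$ vertices, and
\[
K=A-A^T,\qquad s=Kj.
\]
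Thus $S=\ii K$, and $S^2=-K^2=KK^T=K^TK$ has all diagonal entries equal to $n-1$. Each entry $s_x$ is a sum of $n-1$ signs. We also have $j^Ts=0$ and $\|s\|^2=j^TS^2j$.

\begin{lemma}\label{lem:count}
The number $\lambda_{xy}$ of common out-neighbors of distinct vertices $x,y$ satisfies
\begin{equation}\label{eq:count}
4\lambda_{xy}=n-2+s_x+s_y+(S^2)_{xy}.
\end{equation}
Moreover, $G$ is doubly regular if and only if $S^2=nI-J$. In that case $s=0$ and $n\equiv3\pmod4$.
\end{lemma}
\begin{proof}
Expanding $4\lambda_{xy}=\sum_{z\ne x,y}(1+K_{xz})(1+K_{yz})$ and using $K_{xy}+K_{yx}=0$ gives \eqref{eq:count}.

If $G$ is doubly regular, then $s$ is constant, so $s=0$ and $S^2j=0$. By \eqref{eq:count}, the off-diagonal entries of $S^2$ are all equal, so they equal $-1$. Conversely, $S^2=nI-J$ gives $\|s\|^2=0$, and then $4\lambda_{xy}=n-3$.
\end{proof}

\section{Representations of a tournament}\label{sec:rep}

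A representation of $G$ with angle $\alpha=a+b\ii$ has Gram matrix $(1-a)I+aJ+b\ii K$. Here $b>0$, and $a<1$ since $|\alpha|\le1$. Dividing by $b$ gives
\begin{equation}\label{eq:M}
M=R+\ii K,\qquad R=tI+cJ\qquad(t>0,\ c\in\mathbb{R}).
\end{equation}
Conversely, suppose that $M=tI+cJ+\ii K$, with $t,c$ real, is positive semidefinite of rank at most $d$. Since $M\ne0$, its diagonal entry $t+c$ is positive. So $M/(t+c)$ is the Gram matrix of a representation in $\Omega(d)$, with angle
\begin{equation}\label{eq:angle}
\alpha=\frac{c+\ii}{t+c}.
\end{equation}
Note that $R$ acts as $t$ on $j^\perp$ and as $t+cn$ on $j$.

\begin{lemma}\label{lem:gram}
Let the matrix $M$ in \eqref{eq:M} be positive semidefinite of rank at most $d$.
\begin{enumerate}
\item We have $n\le 2d+1$. If $n=2d+1$, then $Rj=Kj=0$.
\item If $n$ is even, then $R$ is positive definite.
\end{enumerate}
\end{lemma}
\begin{proof}
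The matrix $R=(M+\overline{M})/2$ is positive semidefinite, and $n-1\le\rank R\le2d$. So $n\le 2d+1$, and $R$ is singular if equality holds. Whenever $R$ is singular, we have $t+cn=0$, so $j^*Mj=0$. Hence $Mj=0$, that is, $Rj=Kj=0$. This cannot happen for even $n$, since the entries of $Kj$ are then odd.
\end{proof}

The next theorem is the heart of the proof. For $n=2d$, the matrix $S^2$ is permutationally similar to \eqref{eq:block} exactly when
\begin{equation}\label{eq:e}
S^2=kI+\frac l2\,(J+ee^T)\quad\text{for some $(\pm1)$-vector $e\perp j$}.
\end{equation}

\begin{theorem}\label{thm:key}
Let $n=2d$. Then $G$ is representable in $\Omega(d)$ if and only if \eqref{eq:e} holds for some real numbers $k,l$ with $k>0$ and $k+ld>0$. If so, and $l\ne0$, then $s=\pm\sqrt{k+ld}\;e$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{lem:gram} and \ref{lem:half}, $G$ is representable in $\Omega(d)$ if and only if $KR^{-1}K^T=R$ for some positive definite $R=tI+cJ$. Put $k=t^2$ and $l=2tc$, so that $k+ld=t(t+cn)$. Positive definite matrices $R$ then correspond to pairs $(k,l)$ with $k>0$ and $k+ld>0$. Since $tR^{-1}=I-\frac{c}{t+cn}J$ and $KJK^T=ss^T$, the equation becomes
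\begin{equation}\label{eq:key}
S^2=kI+\frac l2\left(J+\frac{ss^T}{k+ld}\right).
\end{equation}
For $l=0$, this is the same as \eqref{eq:e}. Let $l\ne0$. Since $s\perp j$, each of \eqref{eq:e} and \eqref{eq:key} gives $S^2j=(k+ld)j$, and hence
\[
\|s\|^2=n(k+ld).
\]

Assume \eqref{eq:key}. The diagonal of $S^2$ is constant, so $s_x^2$ does not depend on $x$. Thus $e=s/\sqrt{k+ld}$ is a $(\pm1)$-vector, and \eqref{eq:e} holds.

Assume \eqref{eq:e}. The eigenspace of $S^2$ for $k+ld$ is spanned by $j$ and $e$. It contains $s=Kj$, because $K$ commutes with $S^2$. Since $s\perp j$, we get $s=\pm\sqrt{k+ld}\;e$, and \eqref{eq:key} holds.
\end{proof}

\section{Tight complex spherical $2$-codes}\label{sec:tight}

We begin with the bound and with codes of $2d+1$ points.

\begin{theorem}\label{thm:odd}
If $G$ is representable in $\Omega(d)$, then $n\le2d+1$, and $n\le 2d$ when $d$ is even. For $n=2d+1$, the tournament $G$ is representable in $\Omega(d)$ if and only if it is doubly regular.
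\end{theorem}
\begin{proof}
Let $n=2d+1$. By Lemma~\ref{lem:gram}, a representation in $\Omega(d)$ requires $Kj=0$ and $c=-t/n$. Under these two conditions, $M$ annihilates $j$ and acts as $tI+\ii K$ on the $2d$-dimensional space $j^\perp$. Apply Lemma~\ref{lem:half} in a real orthonormal basis of $j^\perp$. It shows that $M$ is positive semidefinite of rank at most $d$ exactly when $S^2$ acts as $t^2$ on $j^\perp$.

Thus $G$ is representable in $\Omega(d)$ if and only if $S^2=t^2(I-J/n)$ for some $t>0$; note that this equation implies $Kj=0$. Its diagonal gives $t^2=n$. By Lemma~\ref{lem:count}, the condition says that $G$ is doubly regular, and it forces $d$ to be odd. The bounds now follow from Lemma~\ref{lem:gram}.
\end{proof}

For codes of $2d$ points, it remains to interpret the parameter $l$.

\begin{lemma}\label{lem:sign}
Let $n=2d\ge4$, and let \eqref{eq:e} hold with $k>0$ and $k+ld>0$. Then $k$ and $l$ are integers, and the following hold.
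\begin{enumerate}
\item If $l=0$, then $d$ is even and $I+K$ is a skew Hadamard matrix.
\item If $l\ne0$, then $d$ is odd.
\item If $l<0$, then $G$ is a doubly regular tournament with one vertex deleted.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $l$ is an off-diagonal entry of $KK^T$. It is therefore a sum of $n-2$ signs, and so an even integer. The diagonal gives $k=n-1-l$.

(1) We have $(I+K)(I+K)^T=I+S^2=nI$. Among the $n\ge4$ odd numbers $s_x$, two are congruent modulo $4$. For this pair, \eqref{eq:count} gives $4\mid n$.

(2) Take $x,y$ with $e_x=-e_y$. Then $(S^2)_{xy}=0$, and $s_x+s_y=0$ by Theorem~\ref{thm:key}. So \eqref{eq:count} gives $4\mid n-2$.

(3) Since $l\le-2$, we have
\[
1\le k+ld=2d-1+l(d-1)\le1.
\]
Hence $l=-2$, $k=n+1$, and $s=\pm e$. It follows that $KK^T+ss^T=(n+1)I-J$ and $Ks=-S^2j=-j$. Add a vertex to $G$ according to
\[
K'=\begin{pmatrix}K&-s\\ s^T&0\end{pmatrix}.
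\]
Then
\[
K'K'^T=\begin{pmatrix}KK^T+ss^T&Ks\\ (Ks)^T&n\end{pmatrix}=(n+1)I-J,
\]
so the new tournament is doubly regular by Lemma~\ref{lem:count}.
\end{proof}

\begin{theorem}\label{thm:even}
Let $n=2d$ with $d$ even. Then $G$ is representable in $\Omega(d)$ if and only if $I+A-A^T$ is a skew Hadamard matrix.
\end{theorem}
\begin{proof}
If $G$ is representable, then Theorem~\ref{thm:key} and Lemma~\ref{lem:sign} give $l=0$, and $I+K$ is a skew Hadamard matrix. Conversely, such a matrix gives $S^2=(n-1)I$, and Theorem~\ref{thm:key} applies with $(k,l)=(n-1,0)$.
\end{proof}

\begin{theorem}\label{thm:almost}
Let $n=2d$ with $d\ge3$ odd. Then $G$ is representable in $\Omega(d)$ if and only if
\begin{enumerate}
\item[{\rm (i)}] $G$ is a doubly regular tournament with one vertex deleted, or
\item[{\rm (ii)}] $S^2$ is permutationally similar to \eqref{eq:block} for some positive integers $k,l$.
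\end{enumerate}
\end{theorem}
\begin{proof}
If $G$ is representable, then Theorem~\ref{thm:key} and Lemma~\ref{lem:sign} give $l\ne0$. We obtain (i) for $l<0$ and (ii) for $l>0$. Conversely, in case (i) delete a point from the code given by Theorem~\ref{thm:odd}. In case (ii) apply Theorem~\ref{thm:key}.
\end{proof}

This completes the proof of the four statements in the introduction.

\begin{remark}
The proof also determines the angle. For $n=2d\ge4$, substituting $t=\sqrt{k}$ and $c=l/(2t)$ in \eqref{eq:angle} gives
\[
\alpha=\frac{l+2\ii\sqrt{k}}{2k+l}.
\]
For $n=2d+1$, the same formula holds with $(k,l)=(2d+1,-2)$. These values agree with \cite[Theorem 4.1]{KSY22}. In particular, each of these codes is determined by its tournament up to a unitary transformation.
\end{remark}

\section{The smallest embedding dimension}\label{sec:dim}

We close with a proof of \cite[Theorem 3.1]{NS16} that avoids characteristic polynomials. The matrix $H_r-J/c_r$ below is the one constructed in \cite{NS16}.

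Let $\tau_1<\tau_2<\cdots$ be the distinct eigenvalues of $S$. Let $m_r$ be the multiplicity of $\tau_r$, and $E_r$ the orthogonal projection onto its eigenspace. The {\it main angle} of $\tau_r$ is $\beta_r=\|E_rj\|/\sqrt n$. When $\beta_r=0$, put
\[
c_r=\sum_{q\ne r}\frac{n\beta_q^2}{\tau_q-\tau_r}.
\]

\begin{theorem}
Let $\alpha$ be the angle of a representation of $G$ in $\Omega(\Rep(G))$.
\begin{enumerate}
\item If $\beta_1=0$, then $\Rep(G)=n-m_1-1$ and $\alpha=(1-c_1\ii)/(1+c_1\tau_1)$.
\item If $\beta_1\ne0$ and $m_1>1$, then $\Rep(G)=n-m_1$ and $\alpha=-\ii/\tau_1$.
\item If $m_1=1$, $\beta_2=0$ and $c_2<0$, then $\Rep(G)=n-m_2-1$ and $\alpha=(1-c_2\ii)/(1+c_2\tau_2)$.
\item In all other cases, $\Rep(G)=n-1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The cases are disjoint, since $c_2<0$ forces $\beta_1\ne0$. We must maximize the nullity of a positive semidefinite matrix $M=S+tI+cJ$. Put $H_r=S-\tau_rI$. When $\beta_r=0$, the vector $y=\sum_{q\ne r}E_qj/(\tau_q-\tau_r)$ satisfies
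\[
H_ry=j,\qquad y^*H_ry=j^*y=c_r.
\]
If also $c_r\ne0$, then $\mathbb{C}^n=\mathbb{C}y\oplus j^\perp$, and the summands are orthogonal for the Hermitian form $H_r$.

We first construct $M$. In cases (2) and (4), take $M=H_1$. In case (1), $H_1$ is positive semidefinite and $c_1>0$. In case (3), $H_2$ has exactly one negative eigenvalue and $y^*H_2y<0$. So, with $r=1$ and $r=2$ respectively, the form $H_r$ is positive semidefinite on $j^\perp$. The matrix $M=H_r-J/c_r$ agrees with $H_r$ on $j^\perp$ and annihilates $\ker H_r\oplus\mathbb{C}y$. It is therefore positive semidefinite, with nullity at least $m_r+1$.

Now let $M$ be any positive semidefinite matrix of this form with nullity at least $2$. Its kernel contains a nonzero vector of $j^\perp$, so $M=H_r+cJ$ for some $r$. The form $H_r$ is positive semidefinite on $j^\perp$, so it has at most one negative eigenvalue. Hence $r=1$, or $r=2$ and $m_1=1$.

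Suppose $r=2$, and choose $v$ with $v^*H_2v<0$. If $\beta_2\ne0$, adding a vector of $\ker H_2$ moves $v$ into $j^\perp$ without changing $v^*H_2v$, which is impossible. So $\beta_2=0$. If $c_2>0$, the decomposition above makes $H_2$ positive semidefinite. If $c_2=0$, then $y^*My=0$ although $My=j\ne0$. Both are impossible, so we are in case (3).

Finally, every $w\in\ker M$ satisfies $H_rw=-c(j^*w)j$. If $\beta_r\ne0$, then $r=1$ and $j$ is not in the range of $H_1$. So $c\,j^*w=0$ and $\ker M\subset\ker H_1$, with equality only for $c=0$. This is case (2). If $\beta_r=0$, we are in case (1) or (3), and $\ker M\subset\ker H_r\oplus\mathbb{C}y$. Equality requires $0=My=(1+cc_r)j$, that is, $c=-1/c_r$.

Thus the matrices constructed above have the largest nullity, and in cases (1)--(3) they are the only such matrices. The angles follow from \eqref{eq:angle}.
\end{proof}

\end{document}
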